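\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\go}{G^{(0)}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\iso}{\operatorname{Iso}}

\begin{document}

\title[Ideals of Steinberg algebras: a short proof]
{A short proof of the ideal correspondence for Steinberg algebras of strongly effective groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clark, Edie-Michell, an Huef and Sims classified the ideals of the Steinberg algebra of a strongly effective ample Hausdorff groupoid over an arbitrary commutative ring with identity. We give a short proof of their theorem from the definitions. Given an ideal, we attach an open invariant set of units to each scalar, and show that these sets decide membership in the ideal one function value at a time. Both of their parameterisations of the ideal lattice follow, as does their description of the basic ideals.
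\end{abstract}

\maketitle

\section{Introduction}

The Steinberg algebra $A_R(G)$ of an ample groupoid $G$ over a commutative ring $R$ goes back to \cite{Steinberg:AM10} and \cite{CFST}. Leavitt path algebras and Kumjian--Pask algebras are examples. When $G$ is Hausdorff and effective, every nonzero ideal of $A_R(G)$ contains a nonzero function supported on the unit space; see \cite[Lemma~4.2]{BCFS} for complex coefficients, and \cite{CE, St2} in general. If $R$ is a field and $G$ is strongly effective, then applying this uniqueness theorem to quotients shows that the ideals are indexed by the open invariant sets of units. Over other rings there are more ideals, because an ideal can contain a multiple of a generator without containing the generator.

In 2016, Clark, Edie-Michell, an Huef and Sims found all the ideals of $A_R(G)$ for strongly effective $G$ and arbitrary $R$ \cite[Theorems 4.4 and~5.4]{CEHS}. The difficult step is to show that an ideal is spanned by the functions $a1_B$ that it contains, where $a\in R$ and $B$ is a compact open bisection. They construct finite families of bisections that conjugate a given bisection to the empty set \cite[Lemma~4.2]{CEHS}, and use these to remove the terms of a function by induction, reassembling the remaining terms at each stage \cite[Lemma~4.3]{CEHS}. Rigby and van den Hove later obtained the correspondence as a special case of their classification of ideals by families of ideals in isotropy group algebras \cite[Theorems 3.2 and~3.9]{RvdH}. That classification covers all ample Hausdorff groupoids. Its proof uses Steinberg's theorem on annihilators of induced modules \cite{Steinberg:EH}, which rests on his disintegration theorem for modules.

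In this paper we prove the theorem of \cite{CEHS}, in the same generality, by treating one scalar at a time. For an ideal $I$ and $a\in R$, let $U_a$ be the union of the compact open sets $K$ of units such that $a1_K\in I$. This set is open and invariant. If a function in $I$ takes the value $a$ at a unit outside $U_a$, then effectiveness of the reduction to the complement of $U_a$ lets us compress the function to some $a1_V$ with $V\not\subseteq U_a$, which is absurd. This single compression replaces both the families of bisections and the induction. We use no uniqueness theorem, quotient algebra or representation theory in proving the correspondence.

Compressing a function to the unit space is the standard way to prove uniqueness theorems, and we take it from \cite[Lemmas 3.1 and~4.2]{BCFS}. We find the point at which to compress by a finite version of the category argument in \cite[Proposition~3.6]{Renault:IMSB08}. Effectiveness on the complement of a suitable open invariant set is also used in \cite[Theorem~3.1 and Lemma~4.2]{CEHS}. Our contribution is to let that set depend on the scalar, and to carry out the compression in $A_R(G)$ itself, so that the value of the function is retained.

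After fixing notation in Section~\ref{sec:prelims}, we give the whole proof of the main theorem in Section~\ref{sec:ideals}. The last two sections are not needed for it. In Section~\ref{sec:lattice} we deduce the description of the ideal lattice by continuous functions on the unit space. In Section~\ref{sec:basic} we recover the description of the basic ideals, and check that strong effectiveness is necessary.

\section{Preliminaries}\label{sec:prelims}

Throughout, $R$ is a commutative ring with identity and $G$ is an ample Hausdorff groupoid with range and source maps $r,s$. So the set $\Bb$ of compact open bisections is a basis for the topology, and $r$ and $s$ map each $B\in\Bb$ homeomorphically onto compact open subsets of the unit space $\go$. The set $\Bb$ is closed under products and inverses. The unit space is open and closed in $G$, and $\iso(G):=\{\gamma\in G: r(\gamma)=s(\gamma)\}$ is closed. We make no countability assumption.

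A set $U\subseteq\go$ is \emph{invariant} if $r(s^{-1}(U))\subseteq U$. Its complement is then invariant too, and $G_U:=s^{-1}(U)$ is a groupoid with unit space $U$, which we give the relative topology. We call $G$ \emph{effective} if every open subset of $G$ contained in $\iso(G)$ consists of units, and \emph{strongly effective} if $G_D$ is effective for all nonempty closed invariant $D\subseteq\go$.

The \emph{Steinberg algebra} $A_R(G)$ consists of the locally constant functions $f:G\to R$ for which $\supp f:=\{\gamma:f(\gamma)\neq0\}$ is compact, with product $(f*g)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta)$. Each $f$ has a \emph{disjoint expansion}, that is, an expression as a finite sum $\sum_i a_i1_{B_i}$ in which the $B_i\in\Bb$ are nonempty and mutually disjoint and the $a_i\in R$ are nonzero. For $B,C\in\Bb$ and compact open $V\subseteq\go$, the definition of the product gives $1_B*1_C=1_{BC}$ and
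\begin{align}
(1_{B^{-1}}*f)(s(\gamma))&=f(\gamma)&&\text{for }\gamma\in B,\label{eq:translate}\\
(1_V*f*1_V)(\gamma)&=1_V(r(\gamma))f(\gamma)1_V(s(\gamma))&&\text{for }\gamma\in G.\label{eq:compress}
\end{align}

We write $\Ll(A)$ for the lattice of two-sided ideals of a ring $A$. Ideals of $A_R(G)$ are $R$-submodules, because $af=(a1_{r(\supp f)})*f$. For open invariant $U\subseteq\go$, put
\[
I_U:=\{f\in A_R(G):\supp f\subseteq G_U\}=\lsp_R\{1_B:B\in\Bb,\ s(B)\subseteq U\}.
\]
This is an ideal, since a product $\alpha\beta$ lies in $G_U$ as soon as one of its factors does.

\section{Ideal structure}\label{sec:ideals}

For an ideal $I$ of $A_R(G)$ and $a\in R$, define
\[
U_a=U_a(I):=\bigcup\{K\subseteq\go: K\text{ is compact open and }a1_K\in I\}.
\]
When $G$ is strongly effective, these sets determine $I$.

\begin{prop}\label{prop:membership}
Suppose that $G$ is strongly effective, and let $I$ be an ideal of $A_R(G)$. Then
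\[
I=\{f\in A_R(G): s(\gamma)\in U_{f(\gamma)}\text{ for all }\gamma\in G\}.
\]
\end{prop}

We need one lemma, which does not involve effectiveness.

\begin{lemma}\label{lem:Ua}
Let $I$ be an ideal of $A_R(G)$ and let $a\in R$. For $B\in\Bb$, we have $a1_B\in I$ if and only if $s(B)\subseteq U_a$. The set $U_a$ is open and invariant.
\end{lemma}

\begin{proof}
If $a1_B\in I$, then multiplying by $1_{B^{-1}}$ on either side puts $a1_{s(B)}$ and $a1_{r(B)}$ in $I$. So $s(B)\cup r(B)\subseteq U_a$.

If $s(B)\subseteq U_a$, then by compactness $s(B)$ is covered by compact open sets $K_1,\dots,K_n\subseteq\go$ with $a1_{K_i}\in I$. The compact open bisections $B_i:=B\cap s^{-1}(K_i\setminus\bigcup_{j<i}K_j)$ partition $B$, and so $a1_B=\sum_i1_{B_i}*(a1_{K_i})\in I$.

Clearly $U_a$ is open. If $s(\gamma)\in U_a$, choose $B\in\Bb$ with $\gamma\in B$ and $s(B)\subseteq U_a$. The two paragraphs above give $a1_B\in I$ and then $r(\gamma)\in r(B)\subseteq U_a$.
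\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:membership}]
If $f$ belongs to the right-hand side, then each term of a disjoint expansion of $f$ lies in $I$ by Lemma~\ref{lem:Ua}.

Conversely, fix $f\in I$ and $\gamma\in G$, and put $a:=f(\gamma)$ and $u:=s(\gamma)$. By \eqref{eq:translate}, after replacing $f$ with $1_{B^{-1}}*f\in I$ for some $B\in\Bb$ containing $\gamma$, we may assume that $f(u)=a$. Suppose that $u$ belongs to the closed invariant set $D:=\go\setminus U_a$; we derive a contradiction.

Write the compact open set $S:=\supp f\setminus\go$ as a finite union of sets $B_i\in\Bb$, and let
\[
F_i:=D\cap s(B_i\cap\iso(G)).
\]
Each $F_i$ is compact, hence closed. It has empty interior in $D$. Indeed, if $W\subseteq F_i$ is open in $D$, then $B_i\cap s^{-1}(W)$ is open in $G_D$, contains no units, and lies in $\iso(G)$ because $s$ is injective on $B_i$. As $G_D$ is effective, this set is empty, and so is its image $W$ under $s$.

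A finite union of closed sets with empty interior has empty interior. The set $D\cap f^{-1}(a)$ is open in $D$ and contains $u$, so it contains a point $v$ that lies in no $F_i$. Then $(v,v)$ is outside the compact set $\{(r(\eta),s(\eta)):\eta\in S\}$. Hence $v$ has a compact open neighbourhood $V\subseteq\go\cap f^{-1}(a)$ such that no element of $S$ has both its range and its source in $V$. Now \eqref{eq:compress} gives
\[
a1_V=1_V*f*1_V\in I.
\]
So $v\in U_a$, contradicting $v\in D$.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem~4.4]{CEHS} together with \cite[Lemma~4.5]{CEHS}. Let $\Oo$ denote the collection of nonempty open invariant subsets of $\go$, and let $\Ff$ consist of the functions $\pi:\Oo\to\Ll(R)$ satisfying
\begin{equation}\label{eq:unions}
\pi\Big(\bigcup_{U\in\mathcal{A}}U\Big)=\bigcap_{U\in\mathcal{A}}\pi(U)\quad\text{for all nonempty }\mathcal{A}\subseteq\Oo.
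\end{equation}
Taking $\mathcal{A}$ to be a nested pair shows that each $\pi\in\Ff$ reverses inclusions.

\begin{thm}\label{thm:main}
Let $G$ be a strongly effective ample Hausdorff groupoid, and let $R$ be a commutative ring with identity. The formula
\[
\Gamma(\pi):=\lsp_R\{af: U\in\Oo,\ a\in\pi(U),\ f\in I_U\}
\]
defines a bijection $\Gamma:\Ff\to\Ll(A_R(G))$. Its inverse is $I\mapsto\pi_I$, where
\[
\pi_I(U):=\{a\in R: a1_K\in I\text{ for all compact open }K\subseteq U\}.
\]
Moreover, $\Gamma(\pi_1)\subseteq\Gamma(\pi_2)$ if and only if $\pi_1(U)\subseteq\pi_2(U)$ for all $U\in\Oo$.
\end{thm}

\begin{proof}
Each $\Gamma(\pi)$ is an ideal because the $I_U$ are. Let $I$ be an ideal of $A_R(G)$. Each $\pi_I(U)$ is an ideal of $R$, and Lemma~\ref{lem:Ua} gives
\begin{equation}\label{eq:adjoint}
a\in\pi_I(U)\iff U\subseteq U_a.
\end{equation}
So $\pi_I$ satisfies \eqref{eq:unions}.

We show that $\Gamma(\pi_I)=I$. If $a\in\pi_I(U)$, then $aI_U\subseteq I$ by \eqref{eq:adjoint} and Lemma~\ref{lem:Ua}. Thus $\Gamma(\pi_I)\subseteq I$. Conversely, let $a1_B$ be a term in a disjoint expansion of some $f\in I$. Proposition~\ref{prop:membership} gives $s(B)\subseteq U_a$. So $U_a\in\Oo$ and $1_B\in I_{U_a}$, while $a\in\pi_I(U_a)$ by \eqref{eq:adjoint}. Hence $a1_B\in\Gamma(\pi_I)$, and summing gives $f\in\Gamma(\pi_I)$.

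Next we show that $\pi_{\Gamma(\pi)}=\pi$ for $\pi\in\Ff$, by evaluating at units as in \cite[Lemma~4.5]{CEHS}. Fix $U\in\Oo$. Clearly $\pi(U)\subseteq\pi_{\Gamma(\pi)}(U)$. Let $a\in\pi_{\Gamma(\pi)}(U)$ and $u\in U$, and choose a compact open $K$ with $u\in K\subseteq U$. Then $a1_K$ is a finite sum $\sum_ja_jf_j$ with $V_j\in\Oo$, $a_j\in\pi(V_j)$ and $f_j\in I_{V_j}$. Let $W_u\in\Oo$ be the intersection of $U$ with those $V_j$ that contain $u$. Since $\pi$ reverses inclusions,
\[
a=\sum_{j\,:\,u\in V_j}a_jf_j(u)\in\pi(W_u).
\]
As $U=\bigcup_{u\in U}W_u$, condition \eqref{eq:unions} gives $a\in\pi(U)$.

The last assertion holds because both $\Gamma$ and $I\mapsto\pi_I$ preserve containment.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:membership} also contains the intermediate results of \cite[\S4]{CEHS} about an ideal $I$. Since $U_0=\go$, it shows that $f|_{\go}\in I$ for all $f\in I$, which is \cite[Lemma~4.3]{CEHS}. With Lemma~\ref{lem:Ua}, it shows that $I=\lsp_R\{a1_B:B\in\Bb,\ a1_{s(B)}\in I\}$, which is \cite[Proposition~4.1]{CEHS}. So the applications to Leavitt path algebras and Kumjian--Pask algebras in \cite[\S6]{CEHS} can be based on the present proof.
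\end{rmk}

\begin{rmk}
To see why $D$ should depend on $a$, take $R=\Z$, $U\in\Oo$ and $I=4A_\Z(G)+2I_U$. Over a field, one reduces $G$ to the set of common zeros in $\go$ of the elements of $I$ supported on $\go$. Here that set is empty and gives no information. By contrast, $U_1=\emptyset$, $U_2=U$ and $U_4=\go$.
\end{rmk}

\section{The lattice isomorphism}\label{sec:lattice}

The second parameterisation in \cite{CEHS} uses the topology on $\Ll(R)$ generated by the sets $\{J\in\Ll(R):a\in J\}$ for $a\in R$. Let $\Ff'$ be the set of continuous functions $\rho:\go\to\Ll(R)$ such that $\rho\circ r=\rho\circ s$, ordered by pointwise containment. Thus $\rho\in\Ff'$ exactly when
\[
O_a(\rho):=\{u\in\go:a\in\rho(u)\}
\]
is open and invariant for every $a\in R$. For $V\subseteq\go$, write $[V]:=r(s^{-1}(V))$ for the invariant set that $V$ generates.

The next theorem is \cite[Theorem~5.4]{CEHS}. The ideals $\rho_I(u)$ in its proof are scalar versions of the ideals of isotropy group algebras used in \cite[\S3]{RvdH}.

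\begin{thm}\label{thm:lattice}
Suppose that $G$ is strongly effective. Then $\Ff'$ is a lattice under pointwise sum and intersection, and
\[
\Gamma'(\rho):=\lsp_R\Big\{a1_B:B\in\Bb,\ a\in\bigcap_{u\in[s(B)]}\rho(u)\Big\}
\]
defines a lattice isomorphism $\Gamma':\Ff'\to\Ll(A_R(G))$. Moreover,
\begin{equation}\label{eq:pointwise}
\Gamma'(\rho)=\{f\in A_R(G):f(\gamma)\in\rho(s(\gamma))\text{ for all }\gamma\in G\}.
\end{equation}
\end{thm}

\begin{proof}
Let $\rho\in\Ff'$. For $B,C\in\Bb$, both $[s(BC)]$ and $[s(CB)]$ lie in $[s(B)]$, so $\Gamma'(\rho)$ is an ideal. By invariance, $\rho$ takes the same values on $[s(B)]$ as on $s(B)$, so \eqref{eq:pointwise} follows by taking disjoint expansions.

For an ideal $I$ of $A_R(G)$, define $\rho_I(u):=\{f(u):f\in I\}\in\Ll(R)$. We have $U_a\subseteq O_a(\rho_I)$ by definition, and $O_a(\rho_I)\subseteq U_a$ by Proposition~\ref{prop:membership}. So $\rho_I\in\Ff'$ by Lemma~\ref{lem:Ua}, and in view of \eqref{eq:pointwise}, Proposition~\ref{prop:membership} says that $\Gamma'(\rho_I)=I$.

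For $\rho\in\Ff'$, equation \eqref{eq:pointwise} gives $\rho_{\Gamma'(\rho)}(u)\subseteq\rho(u)$. If $a\in\rho(u)$, then $a1_K\in\Gamma'(\rho)$ for any compact open $K$ with $u\in K\subseteq O_a(\rho)$, which gives the reverse containment. Thus $\Gamma'$ and $I\mapsto\rho_I$ are mutually inverse. Both preserve order, so $\Gamma'$ is a lattice isomorphism.

Finally, for $\rho_1,\rho_2\in\Ff'$ the sets
\[
O_a(\rho_1\cap\rho_2)=O_a(\rho_1)\cap O_a(\rho_2),\qquad
O_a(\rho_1+\rho_2)=\bigcup_{b\in R}\big(O_b(\rho_1)\cap O_{a-b}(\rho_2)\big)
\]
are open and invariant. So the pointwise intersection and sum belong to $\Ff'$, and are therefore the meet and join.
\end{proof}

\section{Basic ideal structure}\label{sec:basic}

An ideal $I$ of $A_R(G)$ is \emph{basic} if it contains $1_K$ whenever $K\subseteq\go$ is compact open and $a1_K\in I$ for some nonzero $a\in R$. By Lemma~\ref{lem:Ua}, this says that $U_a=U_1$ for all $a\neq0$. The equivalence of (1) and (3) below is \cite[Theorem~3.1]{CEHS}. For the necessity of (1) we use the representation from \cite[Propositions 4.3 and~4.4]{BCFS} and \cite[Lemma~3.4]{CEHS}.

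\begin{thm}\label{thm:basic}
If $R\neq\{0\}$, then the following are equivalent:
\begin{enumerate}
\item $G$ is strongly effective;
\item every ideal of $A_R(G)$ is $\Gamma(\pi)$ for some $\pi\in\Ff$;
\item $U\mapsto I_U$ is a lattice isomorphism from the open invariant subsets of $\go$ onto the basic ideals of $A_R(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (1) holds. Theorem~\ref{thm:main} gives (2). For $a\neq0$ we have $U_a(I_U)=U$, so $I_U$ is basic, and $I_U\subseteq I_V$ if and only if $U\subseteq V$. If $I$ is basic, then Proposition~\ref{prop:membership} reads $I=I_{U_1}$. This gives (3).

Suppose that (1) fails. Then there are a closed invariant $D\subseteq\go$ and a bisection $B\in\Bb$ disjoint from $\go$ such that $\emptyset\neq B\cap G_D\subseteq\iso(G)$. The algebra $A_R(G)$ acts on the free $R$-module with basis $\{\delta_u:u\in D\}$ by
\[
f\cdot\delta_u=\sum_{s(\gamma)=u}f(\gamma)\delta_{r(\gamma)}.
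\]
Let $J$ be the annihilator of this module. For $a\neq0$ and compact open $K\subseteq\go$, we have $a1_K\in J$ if and only if $K\cap D=\emptyset$. So $J$ is basic, and $1_{s(B)}\notin J$. But $1_{s(B)}-1_B\in J$, so $J$ is not closed under restriction of functions to $\go$. Every $I_U$, and hence every $\Gamma(\pi)$, is closed under this restriction. So (2) and (3) both fail.
\end{proof}

\end{document}
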